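\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}

\title[Generic uniqueness for the polyharmonic operator]{Inverse boundary value problem of determining tensors up to order $3m/2$ in a generic perturbation of the polyharmonic operator}
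\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the operator
\[
\Lc(x,D)=(-\Delta)^m+\sum_{|\alpha|\le k}A_\alpha(x)D^\alpha,\qquad m<k\le 3m/2,
\]
in a bounded domain of $\R^n$, $n\ge3$. We prove that a generic such operator with smooth coefficients is determined by its Cauchy data among all smooth operators of the same form with the same boundary jets. No isotropy or smallness is assumed. For $m\ge3$ every coefficient is determined. For $m=2$ the operator is determined up to conjugation by a function. This answers, for generic coefficients and in all dimensions $n\ge3$, the open question of recovering a third order tensor perturbation of the biharmonic operator. The same conclusions hold for every real-analytic operator whose top tensor satisfies an explicit nondegeneracy condition.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

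Throughout, $\Omega$ is a bounded domain in $\R^n$, $n\ge3$, with smooth boundary, and $m\ge2$ and $k$ are integers with $m<k\le3m/2$. We study the operators
\begin{equation}\label{operator}
\Lc(x,D)=(-\Delta)^m+\sum_{|\alpha|\le k}A_\alpha(x)D^\alpha,\qquad D=-i\p,
\end{equation}
with complex coefficients. The $A_\alpha$ with $|\alpha|=j$ make up an arbitrary symmetric tensor field of order $j$. Let $\mathcal P_k$ be the Fr\'echet space of these operators with $A_\alpha\in C^\infty(\ov\Omega)$. The measurement is the Cauchy data set
\[
\Cc_\Lc=\big\{(u,\p_\nu u,\dots,\p_\nu^{2m-1}u)|_{\p\Omega}: u\in H^{2m}(\Omega),\ \Lc u=0\big\},
\]
and the question is whether $\Cc_\Lc$ determines $\Lc$.

Potentials were recovered by Ikehata \cite{Ik} and Isakov \cite{Is}, and first order perturbations by Krupchyk, Lassas and Uhlmann \cite{KLU1,KLU2}. After the work \cite{GK} on isotropic perturbations, Bhattacharyya and Ghosh \cite{BG1} recovered a full second order tensor for $m\ge3$, and raised the question of tensors of higher order. They treated $m=2$ in \cite{BG2}. Bhattacharyya, Krishnan and Sahoo \cite{BKS} reached order $m$, with a partial isotropy condition on the top tensor; see \cite{BFG} for nonsmooth coefficients. These papers use complex geometric optics solutions in the tradition of \cite{SU,KSU}. Order $m$ is the limit of that construction, because the Carleman estimate for $(-\Delta)^m$ with a limiting weight cannot absorb terms of higher order. Beyond order $m$, Sahoo and Salo \cite{SS} studied the linearized problem. Bhattacharyya, Krupchyk, Sahoo and Uhlmann \cite{BKSU} recovered nonlinear third order perturbations of $\Delta^2$, and recorded the linear third order problem as open.

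We go past order $m$, up to the order $3m/2$ which appears in Protter's unique continuation theorem \cite{Pr}. The case $m=2$, $k=3$ carries a gauge invariance. If $c$ has no zeros and equals $1$ outside $\Omega$, then $c\Lc c^{-1}$ has the same Cauchy data as $\Lc$. Conjugation changes the terms of order $2m-1$, so it does not occur for $m\ge3$, where $k\le2m-2$.

\begin{theorem}\label{main}
There is a residual set $\mathcal G\subset\mathcal P_k$ with the following property. Let $\Lc\in\mathcal G$, and let $\wt\Lc\in\mathcal P_k$ be any operator whose coefficients agree with those of $\Lc$ to infinite order on $\p\Omega$. Suppose that $\Cc_\Lc=\Cc_{\wt\Lc}$. If $m\ge3$, then $\wt\Lc=\Lc$. If $m=2$, then $\wt\Lc=c\Lc c^{-1}$ for a nowhere vanishing $c\in C^\infty(\R^n)$ which equals $1$ outside $\Omega$.
\end{theorem}

Only $\Lc$ is required to be generic. The theorem rests on a result for individual operators. Put $\zeta^2=\zeta\cdot\zeta$ for $\zeta\in\C^n$, and let $a(x,\zeta)=\sum_{|\alpha|=k}A_\alpha(x)\zeta^\alpha$.

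\begin{definition}
We call $\Lc$ \emph{nondegenerate} if the following conditions hold.
\begin{enumerate}
\item[(N1)] For every nonempty compact set $S\subset\ov\Omega$ there are $x_0\in S$, $R>0$ and orthonormal vectors $e_1,e_2,\nu$ such that
\[
|x-x_0|^2\le R\,\nu\cdot(x_0-x)\quad\text{for }x\in S,\qquad a(x_0,e_2\pm ie_1)\ne0 .
\]
\item[(N2)] If $m=2$, there are no $x\in\ov\Omega$ and $\xi\in\C^n\setminus0$ such that $a(x,\cdot)$ lies in the ideal generated by $\zeta^2$ and $(\xi\cdot\zeta)^2$.
\end{enumerate}
\end{definition}

For example, (N1) holds if $a(x,e_2\pm ie_1)$ has no zeros in $\ov\Omega$ for one fixed pair $e_1,e_2$. Almost every operator with polynomial coefficients of a given degree at least two is nondegenerate. Both facts are shown in Section~\ref{generic}.

\begin{theorem}\label{analytic}
There is an integer $K=K(n,m)$ with the following property. Let $\Lc$ be nondegenerate, with coefficients real-analytic near $\ov\Omega$. Let $\wt\Lc-\Lc$ have order at most $k$, with coefficients in $C^K(\R^n)$ supported in $\ov\Omega$. If $\Cc_\Lc\subset\Cc_{\wt\Lc}$, then the conclusion of Theorem~\ref{main} holds, with $c\in C^K(\R^n)$.
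\end{theorem}

\begin{remark}
Condition (N2) removes a degeneracy of the linearized problem. For $\phi\in C_c^\infty(\Omega)$ the operator $Q=[\Delta,[\Delta,[\Delta,\phi]]]$ has order three, and $\int(Qu)v\,dx=0$ for all biharmonic $u,v$. Its principal symbol is in general not divisible by $\zeta^2$, so it is not an infinitesimal conjugation. This element is missing from the description of the kernel in the arXiv version of \cite[Theorem 2.3]{SS}, which we do not use.
\end{remark}

\begin{remark}
We do not prove uniqueness for every smooth $\Lc$, and we do not treat $k>3m/2$. The operators in \cite{BG1,BG2,BKS} have $a=0$, so our theorems complement those results and do not contain them. As in \cite{BG1}, the boundary values of the coefficients are assumed to agree.
\end{remark}

The Navier traces $\Delta^ju,\p_\nu\Delta^ju$, $j<m$, and the traces in $\Cc_\Lc$ determine each other through relations depending only on $\Omega$. Hence we also obtain the following.

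\begin{corollary}
Suppose that zero is not an eigenvalue of $\Lc$ or $\wt\Lc$ with Navier (or Dirichlet) boundary conditions. Then in Theorems~\ref{main} and~\ref{analytic} the hypothesis on the Cauchy data may be replaced by equality of the corresponding Dirichlet-to-Neumann maps.
\end{corollary}

The proof does not use an integral identity. We study the map $T$ which sends a solution of $\Lc u=0$ to the solution of $\wt\Lc\wt u=0$ with the same Cauchy data. In Section~\ref{sec2} we show that $T$ is a differential operator, possibly of infinite order, with an entire symbol of subexponential growth. Section~\ref{sec3} contains the main estimate: on planes which cut a small cap from the support of $T-I$, the symbol is polynomially bounded for a long range of frequencies. In Section~\ref{sec4} this gives a quadratic improvement of the size of $\wt\Lc-\Lc$ in a slightly smaller cap. Iteration proves Theorem~\ref{analytic}, and a category argument gives Theorem~\ref{main}.

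Localizing a transfer of solutions from one equation to the other is central to the recent solution of the anisotropic Calder\'on problem \cite{OA}; see also \cite{CFKU}. Complex analysis in the frequency variable is used in \cite{FK} to propagate estimates for the Schr\"odinger equation. Our constructions are different, and we use no result from these papers. The passage to small convex caps is familiar from local ray transforms \cite{UV}. The use of commutators in Lemma~\ref{scalar} is in the spirit of Kohn's multipliers \cite{Ko}.

\section{Carleman estimate and the transfer operator}\label{sec2}

From now on we write
\[
L=(-1)^m\Lc=\Delta^m+A(x,\p),\qquad \sigma=\frac{2m+1}{2m+2}.
\]
We denote by $a(x,\zeta)$ the part of degree $k$ of $A(x,\zeta)$, which changes the earlier $a$ by a constant factor. An unmarked norm is an $L^2$ norm.

\subsection{Interior Carleman estimate}
We use Tr\`eves' inequality \cite{Ma}. If $P$ is a polynomial of degree at most $2m$, $P^{(\alpha)}=\p_\zeta^\alpha P$, and $\varphi=\vartheta\cdot x+N|x|^2$ with $\vartheta\in\R^n$, $N>0$, then
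\begin{equation}\label{treves}
N^{|\alpha|/2}\|e^\varphi P^{(\alpha)}(\p)w\|\le C\|e^\varphi P(\p)w\|,\qquad w\in C_c^\infty(\R^n),
\end{equation}
where $C$ depends only on $n$ and $m$.

\begin{proposition}\label{carleman}
Let $L$ have Lipschitz coefficients in a ball $\Bc$. For all $w\in H_0^{2m}(\Bc)$ and $\vartheta\in\R^n$,
\begin{equation}\label{carl}
\|w\|_{H^{2m}}\le C\|Lw\|,\qquad \|e^{\vartheta\cdot x}w\|\le Ce^{C|\vartheta|^\sigma}\|e^{\vartheta\cdot x}Lw\|.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider large $\tau=|\vartheta|$. Take $N=\tau^\sigma$ in $\varphi$, and put
\[
|w|_\varphi=\sum_{|\beta|\le2m}\tau^{-|\beta|}\|e^\varphi\p^\beta w\|,\qquad
\Sigma(w)^2=\sum_\alpha N^{|\alpha|}\|e^\varphi L^{(\alpha)}(x,\p)w\|^2 .
\]
The polynomial $P_*=(\zeta^2)^m$ vanishes to order at most $m$ at each $\zeta\ne0$. By homogeneity,
\[
\sum_{|\alpha|\le m}\tau^{|\alpha|}|P_*^{(\alpha)}(i\xi-\vartheta)|\ge c(|\xi|+\tau)^{2m},\qquad\xi\in\R^n.
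\]
Apply Plancherel's theorem to $e^\varphi w$. The contributions of $A$ and $N|x|^2$ are absorbed, since $k<2m$ and $N=o(\tau)$. We obtain
\begin{equation}\label{sigma}
\tau^mN^{m/2}|w|_\varphi\le C\Sigma(w).
\end{equation}

Suppose first that $w$ is supported in a ball of radius $MN^{-1/2}$. Freezing the coefficients of $A$ at a point of this ball changes $\Sigma(w)$ and $\|e^\varphi Lw\|$ by at most
\[
CMN^{-1/2}\tau^k|w|_\varphi\le CM\tau^{m/2}N^{-(m+1)/2}\Sigma(w)=CM\tau^{-1/4}\Sigma(w).
\]
So \eqref{treves} gives $\Sigma(w)\le C\|e^\varphi Lw\|$ for large $\tau$, with $C$ independent of $M$. For general $w$ take a partition of unity $\sum\chi_j^2=1$ at scale $MN^{-1/2}$. By Leibniz' formula,
\[
L^{(\alpha)}(\chi_jw)=\sum_\beta(\p^\beta\chi_j)L^{(\alpha+\beta)}w/\beta!,
\]
and hence $\Sigma(w)\le C\|e^\varphi Lw\|+CM^{-1}\Sigma(w)$. Fix $M$ large and use \eqref{sigma}.
\end{proof}

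\subsection{Construction of the transfer operator}
Until the end of Section~\ref{proofanalytic} we assume the hypotheses of Theorem~\ref{analytic}, and write $\wt L=L+Q$. Extend the coefficients of $L$ smoothly to $\R^n$, keeping them analytic near $\ov\Omega$. Fix a ball $\Bc\supset\ov\Omega$ and let $\Sc=\{u\in L^2(\Bc):Lu=0\}$.

For $u\in\Sc$, the inclusion of Cauchy data gives $w\in H_0^{2m}(\Omega)$ with $\wt Lw=-Qu$. It is unique by \eqref{carl}. Set $Tu=u+w$. Thus $T$ is linear, $\wt LTu=0$, and $Tu=u$ outside $\Omega$.

\begin{proposition}\label{local}
If $u\in\Sc\cap C^\infty(\ov\Bc)$, $r\le1$ and $B(y,6r)\subset\Bc$, then
\begin{equation}\label{loc}
\|Tu\|_{C^K(B(y,r/2))}\le C\exp\big(Cr^{-\sigma/(1-\sigma)}\big)\|u\|_{L^2(B(y,5r))}.
\end{equation}
\end{proposition}

\begin{proof}
By interior elliptic estimates it suffices to bound $Tu$ in $L^2(B)$, where $B=B(y,r)$. Write $\|f\|_\vartheta=\|e^{-\vartheta\cdot(x-y)}f\|_{L^2(\Bc)}$. Estimate \eqref{carl} for $\wt L$, with interior estimates for $u$, gives
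\[
\|Tu\|_\vartheta\le Ce^{C|\vartheta|^\sigma}\|u\|_\vartheta,\qquad u\in\Sc.
\]
By duality, \eqref{carl} for the transpose $L^t$ gives linear right inverses $G_\vartheta$ of $L$ on $L^2(\Bc)$ with $\|G_\vartheta g\|_\vartheta\le Ce^{C|\vartheta|^\sigma}\|g\|_\vartheta$.

For a unit vector $\theta$, call $g$ \emph{$\theta$-far} if it is supported in $\{\theta\cdot(x-y)\ge2r\}$. For such $g$, and $|\vartheta'-j\theta|\le1$, $j\ge0$, the function $G_{j\theta}g-G_{\vartheta'}g$ lies in $\Sc$, and
\begin{equation}\label{step}
\|T(G_{j\theta}g-G_{\vartheta'}g)\|_{L^2(B)}\le Ce^{-jr+Cj^\sigma}\|g\|.
\end{equation}
Summing over integers $j$, we see that $\Lambda g=\lim_{j\to\infty}T(G_0g-G_{j\theta}g)|_B$ exists, and that
\[
\|\Lambda g\|\le C\exp(Cr^{-\sigma/(1-\sigma)})\|g\|.
\]
If $g$ is also $\theta'$-far, then \eqref{step} holds with $\theta$ replaced by any convex combination of $\theta$ and $\theta'$. Joining $j\theta$ to $j\theta'$ in $O(j)$ steps shows that $\Lambda g$ does not depend on the choice of $\theta$.

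Let $\psi$ be a cutoff equal to $1$ on $B(y,3r)$ and supported in $B(y,4r)$. Let $\chi_i$ be a fixed finite conic partition of unity with vertex $y$, such that $\theta_i\cdot(x-y)\ge\frac23|x-y|$ on the support of $\chi_i$. The functions $u_i=\chi_i(1-\psi)u$ and $g_i=Lu_i$ are $\theta_i$-far. As above, $T(u_i-G_{j\theta_i}g_i)\to0$ on $B$, so that $\Lambda g_i=T(G_0g_i-u_i)|_B$. Put $g=\sum g_i=-[L,\psi]u$. Since $\chi_lg_i$ is far for both $\theta_l$ and $\theta_i$,
\[
T(G_0g+\psi u)-Tu=\sum_i\Lambda g_i=\sum_{i,l}\Lambda(\chi_lg_i)=\sum_l\Lambda(\chi_lg)\quad\text{on }B.
\]
Both $\|g\|$ and $\|\psi u\|$ are at most $Cr^{-2m}\|u\|_{L^2(B(y,5r))}$. This proves \eqref{loc}.
\end{proof}

Solutions defined near a closed ball $\ov B\subset\Bc$ can be approximated in $L^2(B)$ by solutions in a ball larger than $\Bc$. Indeed, if $h\in L^2(B)$ annihilates the latter, then $h=L^tv$ with $v\in H^{2m}$ of compact support, since $L^t$ has closed range by \eqref{carl}. Letting $|\vartheta|\to\infty$ in \eqref{carl} shows that $v$ is supported in $\ov B$, so $h$ annihilates the former too.

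It now follows from \eqref{loc} that $T$ extends to local solutions. It takes solutions of $L$ on any open subset of $\Bc$ to solutions of $\wt L$ on the same set, commutes with restriction, and satisfies \eqref{loc}.

\subsection{The symbol of the transfer operator}
Fix orthonormal coordinates, and work near $\ov\Omega$. For $\alpha_1<2m$, the Cauchy--Kovalevskaya theorem gives a solution $U_\alpha(x;y)$ of $LU_\alpha=0$ with
\[
\p_x^\beta U_\alpha(y;y)=\delta_{\alpha\beta}\qquad(\beta_1<2m).
\]
It is holomorphic in a fixed complex neighborhood of the diagonal, where it is bounded by $C^{|\alpha|+1}/\alpha!$. It vanishes to order $|\alpha|$ at $x=y$, because the equation expresses every derivative of a solution through derivatives $\p^\beta$, $\beta_1<2m$, of no higher order. Thus $|U_\alpha|\le C^{|\alpha|+1}|x-y|^{|\alpha|}/\alpha!$.

Put $t_\alpha(y)=(TU_\alpha(\cdot;y))(y)$. Apply \eqref{loc} with $r$ comparable to $(1+|\alpha|)^{-(1-\sigma)/\sigma}$, and Cauchy's estimates in the parameter $y$. This gives
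\begin{equation}\label{symbol}
\|t_\alpha\|_{C^K}\le C^{|\alpha|+1}|\alpha|^{-|\alpha|/\sigma}.
\end{equation}
Expanding a solution in the $U_\alpha$ yields $Tu=t(y,\p)u$, where
\[
t(y,\zeta)=\sum_{\alpha_1<2m}t_\alpha(y)\zeta^\alpha=\sum_{j<2m}t^j(y,\hat\zeta)\zeta_1^j,\qquad\hat\zeta=(\zeta_2,\dots,\zeta_n).
\]
A series of this form which satisfies \eqref{symbol}, possibly with a fixed number of derivatives fewer, will be called a \emph{symbol}. A symbol and its $y$-derivatives are entire in $\zeta$ and bounded by $Ce^{C|\zeta|^\sigma}$. It is determined by its action on the $U_\alpha$.

For any symbol $t$ and any local solution $u$ we have $\p_i(t(y,\p)u)=(\nabla_it)(y,\p)u$, where
\begin{equation}\label{nabla}
\begin{aligned}
\nabla_it&=\p_{y_i}t+\zeta_it\qquad(i\ge2),\\
\nabla_1t&=\p_{y_1}t+\zeta_1t-\sum_{\beta_1=0}\frac1{\beta!}\,\p_\zeta^\beta t^{2m-1}\,\p_y^\beta L(y,\zeta).
\end{aligned}
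\end{equation}
The last sum represents $t^{2m-1}(y,\p)\circ L$. Cauchy's estimates on polydiscs of radius $|\zeta|+|\beta|^{1/\sigma}$ bound its terms by
\begin{equation}\label{tail}
C^{|\beta|+1}|\beta|^{-|\beta|(1/\sigma-1)}e^{C|\zeta|^\sigma},
\end{equation}
so $\nabla_it$ is again a symbol. Since $Lu=0$ and $\wt LTu=0$, the symbol $b=t-1$ of $T-I$ satisfies
\begin{equation}\label{eqb}
(L+Q)(y,\nabla)\,b=-Q(y,\zeta).
\end{equation}

\section{Estimates along planes which cut a small cap}\label{sec3}

In this section $S$ is a closed set, and we assume that
\begin{equation}\label{cap}
S\subset\{|y|^2\le Ry_n\},\qquad a(0,(\pm i,1,0,\dots,0))\neq0 .
\end{equation}
Near the origin, $b$ is a symbol and $Q$ is an operator of order at most $k$. We assume that both vanish outside $S$ and that \eqref{eqb} holds. For small $d$ we extend them by zero to the half-space $H_d=\{y_n\le d\}$. Put $\ve=(1-\sigma)/4$.

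\begin{proposition}\label{key}
There are $p=p(n,m)$ and positive constants $d_0,\tau_0,C$ with the following property. If $d\le d_0$, $\tau\ge\tau_0$, and the coefficients of $Q$ are bounded by $\tau^{-1}$ on $H_d$, then
\[
\|b_\alpha\|_{L^2(H_{d-\tau^{-\ve}})}\le\tau^p(C\tau^{-1/2})^{|\alpha|}\qquad\text{for all }\alpha.
\]
\end{proposition}

\subsection{The weight}
Set
\[
\eta=\tau^{-\ve},\qquad N=\tau^{1-\ve},\qquad\lambda=\tau^{(k-m)/m}.
\]
Then $\lambda\le\tau^{1/2}\le N\eta^2=\tau^{\sigma+\ve}$, and $\lambda\sqrt N/\tau\to0$.

Write $y=(y',y'')$ with $y'=(y_1,y_2)$, and $\hat\zeta=\tau w$ with $w=(w_2,w'')\in\C^{n-1}$. Fix $w^0=(w_2^0,0)$ with $|w_2^0|=1$, and a center $y_*''$ whose last coordinate is at most $d-\eta$. All estimates will be uniform in these choices. Near $w^0$ we have the null vectors
\[
\rho=\rho^\pm(w)=\big(\pm iw_2(1+w''^2/w_2^2)^{1/2},\,w\big).
\]
We fix a small number $\varrho>0$, depending only on $L$, and later a much smaller $\delta>0$. Constants $C$ do not depend on $\delta$ or $\tau$, and $o(1)$ refers to $\tau\to\infty$ with $\delta$ fixed. Put $d_0=\delta^2/(4R)$, so that $|y|\le\delta/2$ on $S\cap H_{d_0}$.

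Let $g(w_2)$ be a smooth function with values in $[0,1]$, equal to $0$ for $|w_2-w_2^0|\le\varrho/4$ and to $1$ for $|w_2-w_2^0|\ge\varrho/2$. Define
\begin{align*}
\Psi&=1+N\big(|y''-y_*''|^2+|w''|^2\big)+\delta^{1/2}\lambda|w_2-w_2^0|^2+N\eta^2g(w_2),\\
\Phi&=(2-|y'|^2/\delta^2)\,\Psi .
\end{align*}
Let $\chi(y'',w)$ be a cutoff supported where $|y''-y_*''|<\eta$, $|w''|<\eta$ and $|w_2-w_2^0|<\varrho$, and equal to $1$ on the set of half this size. On the support of $\chi$, with $|y'|\le\delta$, we have $\Psi\le\Phi\le CN\eta^2$. Every derivative of $\Phi$ is $O_\delta(N)$. For large $\tau$,
\begin{equation}\label{bounds}
|\Phi_y|+|\Phi_w|\le C\sqrt{N\Psi},\qquad|\Phi_{yy}\rho|+|\Phi_{yw}|\le C\delta^{-1}\sqrt{N\Psi},\qquad|\Phi_{w\bar w}|\le CN .
\end{equation}
Since $\rho=(\rho',w'')$ with $|\rho'|\ge1$, we also have
\begin{equation}\label{concave}
\Phi_{yy}(\rho,\bar\rho)\le-2\delta^{-2}|\rho'|^2\Psi+C\delta^{-1}\Psi\le-\delta^{-2}\Psi .
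\end{equation}

Call $f(y,w)$ \emph{admissible} if it is holomorphic in $w$ in a fixed neighborhood of $|w-w^0|\le2\varrho$, vanishes for $y\notin S$, and is $O(e^{C\tau^\sigma})$ together with the finitely many $y$-derivatives used below. Put
\[
\|f\|_\Phi=\|\chi e^{-\Phi}f\|_{L^2(dy\,dw)} .
\]
On the support of $\nabla\chi$ we have $\Phi\ge\tau^{\sigma+\ve}/4$. Thus for admissible functions, every norm or inner product in which a derivative falls on $\chi$ is $O(\exp(-c\tau^{\sigma+\ve}))$. \emph{All inequalities in this section are understood up to an added term $O(\tau^{-\infty})$.} In particular, we may commute $\chi$ with derivatives.

Let $v=\chi e^{-\Phi}f$ and $Z_j=\p_{\bar w_j}+\Phi_{\bar w_j}$. Then $Z_jv$ is negligible, and for any compactly supported $h$,
\begin{equation}\label{Z}
\|Z_j^*h\|^2=\|Z_jh\|^2+2\int\Phi_{w_j\bar w_j}|h|^2 .
\end{equation}
So $\|Z_j^*v\|\le C\sqrt N\|v\|$. As $\p_{w_j}+\Phi_{w_j}=2\Phi_{w_j}-Z_j^*$, it follows that
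\begin{equation}\label{dw}
\|\p_wf\|_\Phi\le C\sqrt N\|\Psi^{1/2}f\|_\Phi\le CN\|f\|_\Phi .
\end{equation}

\subsection{A scalar estimate}
Consider
\[
P=\tau^{-1}\Delta_y+2\rho(w)\cdot\p_y+\lambda s(y,w),
\]
where $s$ is holomorphic in $w$ and has bounded derivatives. We assume that either $s=0$, or
\begin{equation}\label{radial}
|\p_{w_2}s-s/w_2-c_0|\le|c_0|/2
\end{equation}
for a constant $c_0$ with $|c_0|\ge1/C$. The last condition says that $s$ is far from being homogeneous of degree one in $w$.

\begin{lemma}\label{scalar}
If $\delta$ is small and $\tau$ is large, then for admissible $f$,
\[
\delta^{-1}\|\Psi^{1/2}f\|_\Phi+N^{-1/2}\|\p_yf\|_\Phi\le C\|Pf\|_\Phi .
\]
\end{lemma}

\begin{proof}
Let $v=\chi e^{-\Phi}f$, $\bD=\p_y+\Phi_y$ and $\bP=\tau^{-1}\bD^2+2\rho\cdot\bD+\lambda s$. Put $\lambda_s=0$ if $s=0$, and $\lambda_s=\lambda$ otherwise. Write
\[
X=\delta^{-1}\|\Psi^{1/2}v\|,\qquad Y=N^{-1/2}\|\p_yv\|,\qquad W=\|\bP v\|+\lambda_s^{1/2}\|v\| .
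\]
Then $\|v\|\le\delta X$ and $\|\bD v\|+\|\bD^*v\|\le C\sqrt N(X+Y)$. We must prove that $X+Y\le C\|\bP v\|$.

\emph{Step 1: concavity of the weight.} We have $[\bD_i^*,\bD_j]=-2\Phi_{y_iy_j}$. In the commutator $[\bP^*,\bP]$, the two terms linear in $\bD$ contribute $-8\Phi_{yy}(\rho,\bar\rho)$. Those terms and $\lambda s$ contribute a function of size $O(\lambda_s)$. The terms involving $\tau^{-1}\bD^2$ have quadratic forms of size $O_\delta(N/\tau)(X+Y)^2$, by \eqref{bounds} and integration by parts. Hence \eqref{concave} gives
\begin{equation}\label{one}
X^2+\|\bP^*v\|^2\le CW^2+o(1)Y^2 .
\end{equation}

\emph{Step 2: the gradient.} The commutator $C_j=[\bP,Z_j^*]$ is
\begin{equation}\label{Cj}
C_j=2\p_{w_j}\rho\cdot\bD+\lambda\p_{w_j}s+4\rho\cdot\Phi_{yw_j}+2\tau^{-1}(\bD\cdot\Phi_{yw_j}+\Phi_{yw_j}\cdot\bD),
\end{equation}
and for any test function $h$,
\begin{equation}\label{mult}
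\langle C_jv,h\rangle=\langle Z_j^*v,\bP^*h\rangle-\langle\bP v,Z_jh\rangle .
\end{equation}
Take $h=V_jv$ with $V_j=\p_{w_j}\rho\cdot\p_y$, and put $W_1=X+\|\bP^*v\|+W$. From \eqref{bounds}, \eqref{Z} and $\lambda\le N$ we get
\begin{gather*}
\|C_jv-2h\|+\|[\bP^*,V_j]v\|\le C\sqrt N(W_1+o(1)Y),\\
\|Z_j\p_yv\|\le C\sqrt NX,\qquad\|\p_yZ_j^*v\|\le CN(X+Y).
\end{gather*}
In \eqref{mult} write $\bP^*h=V_j\bP^*v+[\bP^*,V_j]v$, and move $V_j$ onto $Z_j^*v$. This gives
\[
\|V_jv\|^2\le CNW_1(W_1+Y)+o(1)NY^2 .
\]
At $w^0$ the fields $V_j$ are $\pm i\p_1+\p_2,\p_3,\dots,\p_n$. By Plancherel's theorem in $y$, for small $\varrho$ we have $\sum_j\|V_jv\|^2\ge cNY^2$. Thus $Y\le CW_1$, and by \eqref{one},
\begin{equation}\label{two}
X+Y+\|\bP^*v\|\le CW .
\end{equation}
This finishes the case $s=0$.

\emph{Step 3: the radial derivative.} Assume \eqref{radial}, so that $\|v\|\le\lambda^{-1/2}W$. Let $\chi_1(w_2)$ be a cutoff supported in $|w_2-w_2^0|<\varrho/4$ and equal to $1$ for $|w_2-w_2^0|\le\varrho/8$. On its support $g=0$, so
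\[
\Phi_{w_2\bar w_2}\le2\delta^{1/2}\lambda,\qquad|\Phi_{yw_2}|\le C\delta^{-3/4}\sqrt{\lambda\Psi}.
\]
By \eqref{Z}, $\|\chi_1Z_2^*v\|\le C\delta^{1/4}W$ for large $\tau$. Taking $h=\chi_1^2v$ in \eqref{mult} and using \eqref{two}, we find
\[
|\langle(C_2-w_2^{-1}\bP)v,\chi_1^2v\rangle|\le C\delta^{1/4}W^2 .
\]
We now expand the left side by \eqref{Cj}. Since $|\p_{w_2}\rho-\rho/w_2|\le C|w''|\le C\sqrt{\Psi/N}$, the term $2(\p_{w_2}\rho-\rho/w_2)\cdot\bD$ contributes at most $C\delta X(X+Y)$. The term $4\rho\cdot\Phi_{yw_2}$ contributes at most $C\delta^{1/4}XW$. The terms with a factor $\tau^{-1}$ contribute $o(1)W^2$. What remains is $\lambda(\p_{w_2}s-s/w_2)$, and \eqref{radial} yields
\[
\lambda\|\chi_1v\|^2\le C\delta^{1/4}W^2 .
\]
Where $\chi_1\ne1$ we have $\Psi\ge c\delta^{1/2}\lambda$, so that region contributes at most $C\delta^{3/2}X^2$ to $\lambda\|v\|^2$. Therefore $\lambda\|v\|^2\le C\delta^{1/4}W^2$. For small $\delta$ this implies $W\le C\|\bP v\|$, and \eqref{two} completes the proof.
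\end{proof}

\subsection{Reduction to the scalar estimate}
We first evaluate symbols at the roots of $L(y,\zeta_1,\tau w)=0$. Substitute $\zeta_1=\tau\rho_1^\pm+\lambda\mu$. Because $(\tau\lambda)^m=\tau^k$, the equation becomes
\[
(2\rho_1^\pm\mu)^m+a(y,\rho^\pm)+O(\lambda/\tau)=0 .
\]
By \eqref{cap} it has $m$ simple roots $\mu$ for each sign. They are holomorphic and bounded in a fixed complex neighborhood of $(0,w^0)$, and uniformly separated from each other and from zero. We obtain $2m$ points $\zeta^{(l)}=(\zeta_1^{(l)},\tau w)$. At each of them $\p_{\zeta_1}L$ has size comparable to $\tau^k/\lambda$.

Associate with a symbol $t$ the vector $\mathbf t=(t(y,\zeta^{(l)}))_l$. Functions of $\zeta$ or $\rho$ then act as diagonal matrices. In particular, let $\Theta=\zeta^2/(\tau\lambda)$. Then
\begin{equation}\label{Theta}
\Theta^m=-\tau^{-k}A(y,\zeta).
\end{equation}
As $\tau\to\infty$, each entry of $\Theta$ converges to a branch of $(-a(y,\rho))^{1/m}$. This limit is nonzero and homogeneous of degree $k/m\ne1$ in $w$. By Euler's identity at $w^0$, every fixed nonzero multiple of an entry of $\Theta$ satisfies \eqref{radial}, if $\varrho$ is small.

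To keep track of errors, let $\Dc_j$ be the class of operators
\[
\sum_{|\alpha|\le j}\ \sum_{|\beta|\le C\tau^{\sigma+\ve/2}}c_{\alpha\beta}(y,w)\,(\tau^{-1}\p_y)^\alpha(\tau^{-1}\p_w)^\beta,
\]
with matrices $c_{\alpha\beta}$ holomorphic in a fixed neighborhood and bounded by $C^{1+|\beta|}$. Let $\Dc_j'$ be the subclass with $c_{00}=0$, and put $\Rc_j=\Dc_j+\lambda\Dc_j'$. Since $|\beta|=o(\tau)$, Leibniz' formula and Cauchy's estimates show that
\[
\Dc_i\Dc_j\subset\Dc_{i+j},\qquad\Dc_i\Rc_j+\Rc_j\Dc_i\subset\Rc_{i+j},\qquad\tau^{-1}\Rc_j\subset\Dc_j .
\]
Write $\|f\|_{(j)}=\sum_{|\alpha|\le j}\|(\tau^{-1}\p_y)^\alpha f\|_\Phi$. The functions $(\tau^{-1}\p_w)^\beta f$ are uniformly admissible when $f$ is. Iterating \eqref{dw}, we get
\begin{equation}\label{errors}
\begin{aligned}
\|\Dc_jf\|_\Phi&\le C\|f\|_{(j)},\\
\|\Rc_jf\|_\Phi&\le C\|f\|_\Phi+C\lambda\tau^{-1}\big(\sqrt N\|\Psi^{1/2}f\|_\Phi+\|\p_yf\|_{(j-1)}\big),\qquad j\ge1.
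\end{aligned}
\end{equation}

We claim that, on the vectors $\mathbf t$,
\begin{equation}\label{nabla2}
\nabla_i=\p_{y_i}+\zeta_i+\Rc_0,
\end{equation}
up to an error $O(\exp(-\tau^{\sigma+\ve/2}))$, together with its derivatives. First,
\[
(\p_{y_i}t)(y,\zeta^{(l)})=\p_{y_i}\mathbf t_l-(\p_{y_i}\zeta_1^{(l)})\,\p_{\zeta_1}t(y,\zeta^{(l)}).
\]
Here $\p_{y_i}\zeta_1^{(l)}=O(\lambda)$. By Lagrange interpolation, $\p_{\zeta_1}t(y,\zeta^{(l)})$ is a combination of the entries of $\mathbf t$ with coefficients $O(\lambda^{-1})$. So the last term lies in $\Dc_0\mathbf t$. Next, $t^{2m-1}=\sum_l\mathbf t_l/\p_{\zeta_1}L(y,\zeta^{(l)})$ has coefficients $O(\lambda\tau^{-k})$. In the sum in \eqref{nabla} the term $\beta=0$ vanishes at the roots, and for $\beta\ne0$ we have $|\p_y^\beta L/\beta!|\le C^{|\beta|}\tau^k$. Thus the terms with $|\beta|\le\tau^{\sigma+\ve/2}$ lie in $\Rc_0\mathbf t$, and the others are negligible by \eqref{tail}. This proves \eqref{nabla2}.

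Let $P_0=\tau^{-1}\Delta_y+2\rho\cdot\p_y$ and $\nabla^2=\sum\nabla_i^2$. As $\zeta=\tau\rho+O(\lambda)$, \eqref{nabla2} and \eqref{Theta} imply
\begin{equation}\label{expand}
\tau^{-1}\nabla^2=P_0+\lambda\Theta+\Rc_1,\qquad\lambda\tau^{-k}A(y,\nabla)=-\lambda\Theta^m+\Rc_k .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
The vectors $F_j=(\tau\lambda)^{-j}(\nabla^2)^j\mathbf b$ are admissible. Put
\[
\Nc=\sum_{j<m}\big(\delta^{-1}\|\Psi^{1/2}F_j\|_\Phi+N^{-1/2}\|\p_yF_j\|_\Phi\big),
\]
so that $\|F_j\|_\Phi\le\delta\Nc$ for $j<m$.

We need higher derivatives of $F_0$. By \eqref{nabla2}, the operator $\mathcal M=(\tau^{-2}\nabla^2)^{m-1}$ lies in $(\tau^{-2}\Delta_y)^{m-1}+\Dc_{2m-3}$, and $[\p_y,\mathcal M]\in\Dc_{2m-3}$. The derivatives of $\Phi$ are $o(\tau)$. Hence the usual elliptic estimate, interpolation and \eqref{errors} give
\[
\|f\|_{(2m-2)}\le C(\|\mathcal Mf\|_\Phi+\|f\|_\Phi).
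\]
Apply this to $F_0$ and to $\p_yF_0$, noting that $\mathcal MF_0=(\lambda/\tau)^{m-1}F_{m-1}$. We obtain $\|\p_yF_0\|_{(2m-2)}\le C\sqrt N\Nc$. Since $k\le2m-1$, \eqref{errors} now gives
\begin{equation}\label{small}
\|\Rc_kF_0\|_\Phi+\sum_{j<m}\|\Rc_1F_j\|_\Phi\le C\big(\delta+\lambda\sqrt N/\tau\big)\Nc .
\end{equation}

By \eqref{expand} and \eqref{eqb},
\begin{align*}
(P_0+\lambda\Theta+\Rc_1)F_j&=\lambda F_{j+1}\qquad(0\le j<m),\\
\lambda F_m&=\lambda\Theta^mF_0+\Rc_kF_0-\lambda\tau^{-k}\big(Q(y,\nabla)\mathbf b+Q(y,\zeta)\big).
\end{align*}
The coefficients of $Q$ are at most $\tau^{-1}$ on the support of $\chi$. So the last term has norm at most $C+o(1)\Nc$. For each $m$-th root of unity $\omega$ put
\[
F^\omega=\sum_{j<m}(\omega\Theta)^{-j}F_j .
\]
The commutators $[P_0,\Theta^{-j}]$ lie in $\Dc_1$. The preceding equations and \eqref{small} therefore yield
\[
\big\|\big(P_0+\lambda(1-\omega)\Theta\big)F^\omega\big\|_\Phi\le C+(C\delta+o(1))\Nc .
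\]
Lemma~\ref{scalar} applies to every component, with $s=0$ when $\omega=1$. The $F_j$ are combinations of the $F^\omega$ with bounded holomorphic coefficients. Thus $\Nc\le C+(C\delta+o(1))\Nc$. Fixing $\delta$ small, we conclude that $\|\mathbf b\|_\Phi\le C$.

Where $|y''-y_*''|$ and $|w-w^0|$ are at most $\tau^{-1/2}$, we have $\chi=1$ and $\Phi\le C$. Use the mean value property in $w$ and Lagrange interpolation in $\zeta_1$. Then cover $S\cap H_{d-\eta}$ with a number of choices of $y_*''$ which is polynomial in $\tau$. For some $p'=p'(n,m)$ this gives
\[
\|b^j(\cdot,\hat\zeta)\|_{L^2(H_{d-\eta})}\le\tau^{p'}\qquad\text{if }|\zeta_2|=\tau,\quad|\zeta_3|,\dots,|\zeta_n|\le\tau^{1/2}/n .
\]
Cauchy's estimates for the Taylor coefficients finish the proof.
\end{proof}

\section{Determination of the coefficients}\label{sec4}

\subsection{Symbols of finite order}
Fix $\xi\in\C^n\setminus0$ and write
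\[
p_0=\zeta^2,\qquad p_1=(\zeta+\xi)^2,\qquad\ell=\xi\cdot\zeta,\qquad z=p_1-p_0=2\ell+\xi^2 .
\]
Degrees refer to the variable $\zeta$. Put $e=p_0-\ell$ and $e'=p_0+3\ell+2\xi^2$. A direct computation gives
\begin{equation}\label{ee}
p_1^2e-p_0^2e'=\tfrac12\xi^2(p_1^2-p_0^2)-\tfrac12z^3 .
\end{equation}

\begin{lemma}\label{ideal}
The ideal $(p_0^m,p_1^m)\subset\C[\zeta]$ has no nonzero element of degree at most $2m-2$. If $m=2$, its elements of degree at most three are spanned by $p_1^2-p_0^2$ and $p_1^2e-p_0^2e'$, and the leading form of any of its elements lies in $(p_0,\ell^3)$.
\end{lemma}

\begin{proof}
As $n\ge3$, the polynomial $p_0$ is irreducible, so $p_0,\ell$ is a regular sequence. Hence $\C[\zeta]$ is a free module over $\C[p_0,\ell]=\C[p_0,z]$, with a homogeneous basis. We may therefore work in $\C[p_0,z]$, giving $p_0$ weight two and $z$ weight one.

The ideal $(p_0^m,(p_0+z)^m)$ is homogeneous in the ordinary sense. A nonzero homogeneous element has the form $z^dh(p_0/z)$, where
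\[
h(x)=x^mu(x)+(1+x)^mv(x),\qquad\deg u,\ \deg v\le d-m .
\]
Its weighted degree is $d+j$, where $j=\deg h$. Suppose that $d+j\le2m-2$. Then $j\le m-2$, and the polynomial $(x^mu)^{(j+1)}=-((1+x)^mv)^{(j+1)}$ is divisible by $(x(1+x))^{m-j-1}$. Its degree is at most $d-j-1<2(m-j-1)$, so it vanishes. This forces $u=v=0$, a contradiction.

For $m=2$ the ideal is spanned by $p_0^2$, $2p_0z+z^2$ and all monomials of ordinary degree at least three. The other assertions follow from this and \eqref{ee}, since every monomial in $p_0,\ell$ of weighted degree at least three lies in $(p_0,\ell^3)$.
\end{proof}

Let $\Pi$ delete from a symbol all terms of degree at most $k$. Let $S$ be as in \eqref{cap}, and let $Q$ vanish outside $S$. In particular $Q(0,\zeta)=0$.

\begin{proposition}\label{finite}
Let $J\ge2$, and assume \textup{(N2)} at the origin. There is $r=r(n,m,J)$ such that the following holds if $Q$ has $C^r$ coefficients. Let $b$ be a symbol of degree at most $J$ which vanishes outside $S$, with $b_0=0$ if $m=2$. Then, uniformly for small $d$,
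\[
\|b\|_{C^{2m}(H_d)}\le C\|\Pi\,\wt L(y,\nabla)b\|_{C^r(H_d)} .
\]
\end{proposition}

\begin{proof}
We choose unknowns $u_i$ with weights $n_i$. If $m\ge3$, they are the $b_\alpha$, with weights $|\alpha|$. If $m=2$, let $\phi$ be the coefficient of $\zeta_1^2$ in $b$, and write
\[
b=\phi\,\zeta^2-\nabla\phi\cdot\zeta+b^\circ .
\]
Then $b^\circ$ has no constant term and no term $\zeta_1^2$. The unknowns are the $b^\circ_\alpha$, with weights $|\alpha|$, and $\phi$, with weight one.

The symbol $\wt L(y,\nabla)b$ is obtained from $\wt L\circ b(y,\p)$ by subtracting terms $f(y)\p^\gamma\circ L$. This does not differentiate $f$ or raise the order. When $m=2$, we first subtract $(\phi\Delta+3\nabla\phi\cdot\nabla+2\Delta\phi)\circ L$. By \eqref{ee}, the part involving $\phi$ and $\Delta^2$ then has order three and is deleted by $\Pi$.

It follows that the coefficient of $\zeta^\gamma$ in $\Pi\wt L(y,\nabla)b$ has order at most $2m+n_i-|\gamma|$ in $u_i$. At the origin, the principal symbol of this system is given by $\Pi$ applied to the remainder modulo $p_0^m$ of
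\begin{equation}\label{princ}
p_1^mB\quad(m\ge3),\qquad p_1^2B+\phi\big(a(0,\zeta+\xi)e-e'a(0,\zeta)\big)\quad(m=2).
\end{equation}
Here $\phi$ is now a number, and $B$ is a polynomial with the same monomials as $b$ or $b^\circ$.

We claim that this symbol is injective for every $\xi\in\C^n\setminus0$. Suppose that it vanishes. If $m\ge3$, then $p_1^mB-p_0^mB'$ has degree at most $k\le2m-2$ for some $B'$. By Lemma~\ref{ideal} it is zero. Thus $p_0^m$ divides $B$, whose degree in $\zeta_1$ is less than $2m$, and $B=0$.

If $m=2$, the bracket in \eqref{princ} equals $p_0\,\xi\cdot\p_\zeta a-4\ell a$ plus terms of degree at most three. If $\phi\ne0$, Lemma~\ref{ideal} gives $\ell a\in(p_0,\ell^3)$. Since $(p_0)$ is prime, $a(0,\cdot)\in(p_0,\ell^2)$, contrary to (N2). So $\phi=0$, and Lemma~\ref{ideal} shows that $B$ is a linear combination of $1$ and $e$. It has no constant term and no term $\zeta_1^2$, so $B=0$. This proves the claim.

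Apply the Nullstellensatz to the maximal minors, and use Cramer's rule. For some $r_0>2m+1$, every $\xi^\beta u_i$ with $|\beta|=r_0+n_i$ is then a linear combination of the rows of the principal symbol, the row $\gamma$ being multiplied by monomials of degree $r_0+|\gamma|-2m$. This expresses the surjectivity of a linear map between finite dimensional spaces, so it persists near the origin with bounded coefficients. The map depends at most on $a(0,\cdot)$. The forms for which it is not surjective make up algebraic sets which decrease with $r_0$, and hence stabilize. So $r_0$ can be chosen to depend only on $n,m,J$.

Differentiating the system, we find near the origin
\[
\sum_i\sum_{|\beta|=r_0+n_i}|\p^\beta u_i|\le C\sum_i\sum_{|\beta|<r_0+n_i}|\p^\beta u_i|+C\|\Pi\wt L(y,\nabla)b\|_{C^{r_0+J}(H_d)} .
\]
The $u_i$ vanish for $y_n<0$. Gronwall's inequality on lines parallel to the $y_n$-axis gives the result with $r=r_0+J$.
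\end{proof}

\subsection{Determination of analytic operators}\label{proofanalytic}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Let $S\subset\ov\Omega$ be the complement of the largest open set on which $T$ is the identity (if $m\ge3$), or multiplication by a function $c$ (if $m=2$).

If $m\ge3$, then $Q=0$ outside $S$ by \eqref{eqb}. If $m=2$, then outside $S$ the third order operator $\wt Lc-cL$ annihilates the $U_\alpha$, and so it vanishes. Its principal symbol shows that $|\nabla c|\le C|c|$ there, and $c=1$ outside $\Omega$. In both cases the theorem follows once we know that $S$ is empty.

Suppose that it is not. By (N1) we may choose coordinates in which $0\in S$ and \eqref{cap} holds. Let $t$ be the symbol of $T$ in these coordinates. If $m\ge3$, put $b=t-1$. If $m=2$, the inequality $|\nabla c|\le C|c|$ on the negative $y_n$-axis shows that $t_0(0)\ne0$. Near the origin we then put $b=t/t_0-1$ and replace $\wt L$ by $t_0^{-1}\wt Lt_0$, so that $b_0=0$. In both cases $b$ and $Q$ vanish outside $S$, are of class $C^{K-4}$, and satisfy \eqref{eqb}.

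Choose $J\ge2$ with $(1-\sigma)(J/2-p)\ge3$, and let $r$ be given by Proposition~\ref{finite}. Now fix $K=K(n,m)$ with
\[
\sigma(K-4)>r+2m+n,\qquad K-4>2/\ve .
\]
Write $b=b^\flat+b^\sharp$, where $b^\flat$ collects the terms of degree at most $J$.

Let $d$ be small and $\tau$ large. Suppose that the coefficients of $Q$ are bounded by $\tau^{-1}$ on $H_d$, and put $d'=d-\tau^{-\ve}$. Sobolev embedding and interpolation on the half-space $H_{d'}$ give
\[
\|b_\alpha\|_{C^{r+2m}}\le C\|b_\alpha\|_{L^2}^{1-\sigma}\|b_\alpha\|_{H^{K-4}}^\sigma .
\]
By Proposition~\ref{key} and \eqref{symbol}, for any fixed $C_1$ and large $\tau$,
\begin{equation}\label{high}
\sum_{|\alpha|>J}C_1^{|\alpha|}|\alpha|!\,\|b_\alpha\|_{C^{r+2m}(H_{d'})}\le C\sum_{|\alpha|>J}C^{|\alpha|}\tau^{(1-\sigma)(p-|\alpha|/2)}\le C\tau^{-3}.
\end{equation}
The coefficient of $\zeta^\gamma$ in $\wt L(y,\nabla)b^\sharp$ is the value at $x=y$ of $\wt L[b^\sharp(x,\p)U_\gamma(x;y)]$. By Cauchy's estimates for $U_\gamma$ and \eqref{high}, it is $O(\tau^{-3})$ in $C^r(H_{d'})$ for $|\gamma|\le J+2m$. On the other hand, $\wt L(y,\nabla)b^\flat$ has degree at most $J+2m$, and \eqref{eqb} gives
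\[
\Pi\wt L(y,\nabla)b^\flat=-\Pi\wt L(y,\nabla)b^\sharp .
\]
Proposition~\ref{finite} yields
\begin{equation}\label{low}
\|b^\flat\|_{C^{2m}(H_{d'})}\le C\tau^{-3}.
\end{equation}
Returning to \eqref{eqb}, we see that the coefficients of $Q$ are $O(\tau^{-3})$ on $H_{d'}$. For large $\tau$ they are bounded by $\tau^{-2}$. Thus our hypothesis for the pair $(d,\tau)$ implies the same hypothesis for $(d-\tau^{-\ve},\tau^2)$.

Since $Q$ vanishes for $y_n<0$, its coefficients are $O(d^{K-4})$ on $H_d$. So the hypothesis holds for small $d$ and $\tau=d^{-2/\ve}$. In the iteration the total loss of depth is $d^2+d^4+d^8+\dots<d/2$. By \eqref{high} and \eqref{low}, $b=0$ on $H_{d/2}$. This contradicts $0\in S$.
\end{proof}

\subsection{Determination of generic operators}\label{generic}

\begin{lemma}\label{dense}
Let $\mathcal V$ be the space of top symbols $a(x,\zeta)$ whose coefficients are polynomials in $x$ of degree at most a fixed number $\ge2$. Almost every $a\in\mathcal V$ is nondegenerate.
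\end{lemma}

\begin{proof}
For (N2), the cubic forms modulo $\zeta^2$ have complex dimension $\binom{n+2}3-n$. The products of the square of a linear form and another linear form have dimension at most $2n-1$. Their real codimension is therefore greater than $n$. So (N2) holds after adding almost any constant cubic form to $a$.

For (N1), let $h(\nu)=\max_{x\in S}x\cdot\nu$. By Alexandrov's theorem, for almost every $\nu$ the gradient $x(\nu)=\nabla h(\nu)\in S$ exists and has a symmetric derivative. At such a point,
\[
h(\nu+v)\le h(\nu)+x(\nu)\cdot v+C|v|^2\qquad\text{for all }v.
\]
Taking $v=(x-x(\nu))/(2C)$ with $x\in S$ gives the first condition in (N1), with $x_0=x(\nu)$. Thus (N1) holds if, for some $\nu_0$ and every $x\in\ov\Omega$, there is an orthonormal pair $e_1,e_2\perp\nu_0$ with $a(x,e_2\pm ie_1)\ne0$. Indeed, by compactness the same is then true for all $\nu$ near $\nu_0$.

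Let $n\ge4$ and fix $\nu_0$. The complex null cone in $\nu_0^\perp$ is irreducible, and the forms of degree $k$ on it have real dimension at least $2n-2>n$. After adding almost any constant form, $a(x,\cdot)$ does not vanish identically on this cone for any $x\in\ov\Omega$. Its zero set and the conjugate of its zero set are then proper subvarieties, and the required pair exists.

Let $n=3$. Write $\nu\in\R^3\setminus0$ as a positive multiple of $(2\operatorname{Re}\varkappa,2\operatorname{Im}\varkappa,|\varkappa|^2-1)$ with $\varkappa\in\C$, omitting one direction. The null vectors orthogonal to $\nu$ are the multiples of $\rho=(1-\varkappa^2,i(1+\varkappa^2),2\varkappa)$ and of $\bar\rho$. Put $f(x,\nu)=a(x,\rho)=f_1+if_2$. As $a$ varies in $\mathcal V$, $f$ runs through all polynomials of degree at most $2k$ in $\varkappa$ with polynomial coefficients in $x$ of the given degree. Let $H$ be the Hamilton field of $f_1$ in the variables $(x,\nu)$, and consider the equations
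\begin{equation}\label{brackets}
f_1=f_2=Hf_2=H^2f_2=0 .
\end{equation}
For fixed $(x,\nu)$ they define a set of real codimension at least four in $\mathcal V$. Where $\p_\nu f_1=0$, they imply the four independent conditions $f=\p_\varkappa f=0$. Where $\p_\nu f_1\ne0$, the four functions form a submersion, as one sees by adding a constant to $f_1$ and a quadratic polynomial in $x$ to $f_2$. By dimension counting for semialgebraic sets and Fubini's theorem, almost every $a$ has the following property: for almost every $\nu$, no $x\in\R^3$ satisfies \eqref{brackets}.

Fix such an $a$, and let $E$ be the set of $\nu$ with $f(x(\nu),\nu)=0$. We use the involutivity argument of Bony \cite{Bo}. At almost every density point of $E$ the graph of $x(\cdot)$ has a Lagrangian tangent plane. This plane is annihilated by the differential of every smooth function which vanishes on the graph over $E$. So the Poisson bracket of two such functions vanishes on the graph over almost all of $E$. Applying this twice gives \eqref{brackets} for almost every $\nu\in E$. Hence $E$ is a null set. The same argument applies to $\bar\rho$, and (N1) follows.
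\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be as in Theorem~\ref{analytic}. Consider operators $Q$ of order at most $k$ whose coefficients are in $C^K(\R^n)$ and supported in $\ov\Omega$. If $m\ge3$, put $c_Q=1$. If $m=2$, put
\[
c_Q(x)=\exp\Big(-\frac14\int_{-\infty}^{x_1}Q_{(3,0,\dots,0)}(s,x_2,\dots,x_n)\,ds\Big),
\]
where $Q_{(3,0,\dots,0)}$ is the coefficient of $\p_1^3$. If $L+Q=cLc^{-1}$ with $c=1$ outside $\Omega$, then necessarily $c=c_Q$. Hence the desired conclusion is equivalent to the vanishing of
\[
\mathfrak d(L,Q)=\|L+Q-c_QLc_Q^{-1}\|_{C(\ov\Omega)}+\sup_{\R^n\setminus\Omega}|c_Q-1| ,
\]
where the first norm is that of the coefficients. This quantity is continuous for $L\in\mathcal P_k$ and $Q\in C^K$.

Let $\mathcal E_j$ be the set of $L\in\mathcal P_k$ for which there is such a $Q$ with
\[
\|Q\|_{C^{K+1}}\le j,\qquad\Cc_L\subset\Cc_{L+Q},\qquad\mathfrak d(L,Q)\ge1/j .
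\]
The theorem holds for $\mathcal G=\mathcal P_k\setminus\bigcup_j\mathcal E_j$, so it remains to show that each $\mathcal E_j$ is nowhere dense. By Lemma~\ref{dense}, nondegenerate operators with polynomial coefficients are dense in $\mathcal P_k$. We show that no such $L$ lies in the closure of $\mathcal E_j$.

Suppose that $L_i\in\mathcal E_j$ and $L_i\to L$, with corresponding operators $Q_i$. After passing to a subsequence, $Q_i\to Q$ in $C^K$, and $\mathfrak d(L,Q)\ge1/j$. Let $u\in H^{2m}(\Omega)$ satisfy $Lu=0$. The map $L:H^{2m}(\Omega)\to L^2(\Omega)$ has a bounded right inverse, given by $G_0$ and interior regularity. Hence there are solutions of $L_iu_i=0$ with $u_i\to u$ in $H^{2m}(\Omega)$. By assumption,
\[
(L_i+Q_i)w_i=-Q_iu_i\qquad\text{for some }w_i\in H_0^{2m}(\Omega).
\]
The first estimate in \eqref{carl} for $L+Q$ is stable under small changes of the coefficients. So the $w_i$ are bounded, and a weak limit $w\in H_0^{2m}(\Omega)$ satisfies $(L+Q)(u+w)=0$. Thus $\Cc_L\subset\Cc_{L+Q}$. Theorem~\ref{analytic} gives $\mathfrak d(L,Q)=0$, a contradiction.
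\end{proof}

\begin{thebibliography}{99}

\bibitem{BG1} S. Bhattacharyya and T. Ghosh, \emph{Inverse boundary value problem of determining up to a second order tensor appear in the lower order perturbation of a polyharmonic operator}, J. Fourier Anal. Appl. 25 (2019); arXiv:1706.03823.

\bibitem{BG2} S. Bhattacharyya and T. Ghosh, \emph{An inverse problem on determining second order symmetric tensor for perturbed biharmonic operator}, Math. Ann. 384 (2022); arXiv:2010.00192.

\bibitem{BKS} S. Bhattacharyya, V. P. Krishnan and S. K. Sahoo, \emph{Unique determination of anisotropic perturbations of a polyharmonic operator from partial boundary data}, arXiv:2111.07610.

\bibitem{BKSU} S. Bhattacharyya, K. Krupchyk, S. K. Sahoo and G. Uhlmann, \emph{Inverse problems for third-order nonlinear perturbations of biharmonic operators}, arXiv:2312.07985.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

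\bibitem{BFG} R. M. Brown, L. Gauthier and D. Faraco, \emph{Recovering nonsmooth coefficients for higher-order perturbations of a polyharmonic operator}, arXiv:2501.01858.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem{GK} T. Ghosh and V. P. Krishnan, \emph{Determination of lower order perturbations of the polyharmonic operator from partial boundary data}, Appl. Anal. 95 (2016).

\bibitem{Ik} M. Ikehata, \emph{A special Green's function for the biharmonic operator and its application to an inverse boundary value problem}, Comput. Math. Appl. 22 (1991), 53--66.

\bibitem{Is} V. Isakov, \emph{Completeness of products of solutions and some inverse problems for PDE}, J. Differential Equations 92 (1991), 305--316.

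\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. 165 (2007), 567--591.

\bibitem{Ko} J. J. Kohn, \emph{Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. 142 (1979), 79--122.

\bibitem{KLU1} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Determining a first order perturbation of the biharmonic operator by partial boundary measurements}, J. Funct. Anal. 262 (2012), 1781--1801.

\bibitem{KLU2} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Inverse boundary value problems for the perturbed polyharmonic operator}, Trans. Amer. Math. Soc. 366 (2014), 95--112.

\bibitem{Ma} B. Malgrange, \emph{In\'egalit\'e de Tr\`eves. Comparaison des op\'erateurs diff\'erentiels}, S\'eminaire Schwartz 4 (1959--60), expos\'e 11.

\bibitem{OA} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

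\bibitem{Pr} M. H. Protter, \emph{Unique continuation for elliptic equations}, Trans. Amer. Math. Soc. 95 (1960), 81--91.

\bibitem{SS} S. K. Sahoo and M. Salo, \emph{The linearized Calder\'on problem for polyharmonic operators}, arXiv:2207.05803.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016), 83--120.

\end{thebibliography}
\end{document}
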